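# Marked permutations and two conjectures of Martin, Morin and Wagner

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin, Morin and Wagner constructed a symmetric function whose scalar product with the chromatic symmetric function of a tree is the connector polynomial of the tree. They conjectured a sign rule and an integrality property for its coefficients in the complete homogeneous basis, and noted that no combinatorial interpretation was known. We show that these coefficients, suitably normalized, count permutations with one marked cycle. This proves both conjectures, the second in a stronger form, and determines which coefficients vanish.

## 1. Introduction

We write $\lambda\vdash n$ if $\lambda=(\lambda_1\ge\cdots\ge\lambda_\ell)$ is a *partition* of $n$, and put $\ell(\lambda)=\ell$. If $\lambda$ has $m_k$ parts equal to $k$, then
$$
\operatorname{aut}(\lambda)=\prod_k m_k!,\qquad z_\lambda=\lambda_1\cdots\lambda_\ell\,\operatorname{aut}(\lambda).
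$$
The number of even parts of $\lambda$ is $\epsilon(\lambda)$, so that $\epsilon(\lambda)\equiv n-\ell(\lambda)\pmod 2$. The power sum and complete homogeneous symmetric functions are $p_\lambda$ and $h_\lambda$. The Hall scalar product is given by $\langle p_\lambda,p_\mu\rangle=z_\lambda\delta_{\lambda\mu}$. We set $[n]=\{1,\dots,n\}$.

The *chromatic symmetric function* of a graph $G$, introduced by Stanley [5], is
$$
X_G=\sum_\kappa\prod_{v}x_{\kappa(v)},
$$
where $\kappa$ runs over the proper colourings of $G$ by positive integers. Stanley asked whether it distinguishes trees. That question has led to a search for invariants of a tree $T$ that can be read from $X_T$.

One such invariant is the following. For a nonempty set $A$ of edges of $T$, let $K(A)$ be the smallest set of further edges for which $A\cup K(A)$ is a subtree. The *connector polynomial* of $T$ is
$$
K_T(x,y)=\sum_{A\neq\emptyset}x^{|A|}y^{|K(A)|}.
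$$
It is equivalent to the subtree polynomial of Chaudhary and Gordon [2]. For $\lambda\vdash n$ with $\ell$ parts, and integers $a\ge1$ and $b\ge0$, put
$$
\psi(\lambda,a,b)=(-1)^{a+b}\binom{\ell-1}{\ell-n+a+b}\sum_{k=1}^{\ell}\binom{\lambda_k-1}{a},
\tag{1}
$$
and define
$$
\Psi_n(x,y)=\sum_{a\ge1,\ b\ge0}x^ay^b\sum_{\lambda\vdash n}\psi(\lambda,a,b)\frac{p_\lambda}{z_\lambda}.
$$
The next result is [4, Theorem 1], in its scalar product form.

**Theorem 1.1 (Martin, Morin and Wagner).** *For every tree $T$ with $n$ vertices, $K_T(x,y)=\langle\Psi_n(x,y),X_T\rangle$.*

This paper concerns the rational numbers $\xi(\mu,a,b)$ defined by
$$
\Psi_n(x,y)=\sum_{a\ge1,\ b\ge0}x^ay^b\sum_{\mu\vdash n}\xi(\mu,a,b)\,h_\mu .
$$
Since the $h_\mu$ are dual to the monomial symmetric functions, these numbers express $K_T$ directly in terms of the numbers of proper colourings of $T$ with prescribed colour class sizes. The following are Conjectures 6 and 7 of [4].

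**Conjecture 1.2 (Positivity).** *For all $\mu$, $a$ and $b$, we have $(-1)^{\epsilon(\mu)}\xi(\mu,a,b)\ge0$.*

**Conjecture 1.3 ($z$-integrality).** *For all $\mu$, $a$ and $b$, the number $z_\mu\,\xi(\mu,a,b)$ is an integer.*

Both were verified in [4] for $n\le20$. The authors observe that the transition matrices of Eğecioğlu and Remmel [3] give a formula for $\xi(\mu,a,b)$, but that they know no direct combinatorial interpretation. Aliste-Prieto, Martin, Wagner and Zamora [1] later showed that $X_T$ determines a finer invariant, the generalized degree polynomial. We know of no earlier proof of either conjecture.

We now describe the objects that these coefficients count. Fix $\mu\vdash n$ with $r$ parts. Divide $[n]$, from left to right, into intervals $I_1,\dots,I_r$ of lengths $\mu_1,\dots,\mu_r$. For $S\subseteq[r]$, put $I_S=\bigcup_{j\in S}I_j$.

Let $\gamma$ be a cyclic permutation of a nonempty set $S\subseteq[r]$. Let $s=\max S$ and $i=\gamma(s)$. An *$a$-marking* of $\gamma$ is an $a$-element set
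$$
A\subseteq I_S\setminus\{\max I_S\}
$$
which, when $|S|\ge2$, also satisfies the following two conditions.

1. The set $A$ meets $I_i$.
2. If $\max A\in I_i$, then $\max A=\max I_{S\setminus\{s\}}$.

An *$a$-marked permutation of type $\mu$* consists of a permutation of $[r]$, a choice of one of its cycles, and an $a$-marking of that cycle. Let $N(\mu,a,c)$ be the number of these in which the permutation has exactly $c$ cycles. This number is zero for $c\le0$.

Our results are as follows.

**Theorem 1.4 (Main Theorem).** *For $\mu\vdash n$, $a\ge1$ and $b\ge0$,*
$$
(-1)^{\epsilon(\mu)}\operatorname{aut}(\mu)\,\xi(\mu,a,b)=N(\mu,\,a,\,n-a-b).
$$

**Corollary 1.5 (Main Corollary).** *Conjectures 1.2 and 1.3 are true, and Conjecture 1.3 remains true with $z_\mu$ replaced by its divisor $\operatorname{aut}(\mu)$. Moreover, let $\mu$ have $r$ parts and put $m=n-1-a-b$. Then $\xi(\mu,a,b)\ne0$ if and only if*
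$$
0\le m<r\qquad\text{and}\qquad \mu_1+\cdots+\mu_{r-m}>a .
$$

Both are proved in Section 4.

## 2. A product formula for $\Psi_n$

From now on, $a\ge1$ is fixed and
$$
g(k)=\binom{k-1}{a}\qquad(k\ge1).
$$
We work with formal infinite sums of homogeneous symmetric functions, and write $F_k$ for the component of degree $k$ of such a sum $F$.

Put $u_k=-h_k$ and $u_\mu=u_{\mu_1}\cdots u_{\mu_r}$, and define
$$
U=\sum_{k\ge1}u_k,\qquad L=-\log(1-U)=\sum_{j\ge1}\frac{U^j}{j},\qquad G=\sum_{k\ge1}g(k)L_k .
$$
The classical identity $\sum_{k\ge0}h_k=\exp\bigl(\sum_{k\ge1}p_k/k\bigr)$ (see [6, Section 7.7]) says that
$$
L_k=-\frac{p_k}{k}.
\tag{2}
$$

**Proposition 2.1.** *Let $b\ge0$ and $m=n-1-a-b$. If $m<0$, then $\xi(\mu,a,b)=0$ for all $\mu\vdash n$. If $m\ge0$, then*
$$
(-1)^{\epsilon(\mu)}\xi(\mu,a,b)=[u_\mu]\;(1-U)\,G\,\frac{L^m}{m!}.
$$

*Proof.* The first binomial coefficient in (1) is $\binom{\ell-1}{\ell-1-m}$. It vanishes for $m<0$ and equals $\binom{\ell-1}{m}$ for $m\ge0$. So assume $m\ge0$.

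A partition $\lambda$ with $\ell$ parts has $\ell!/\operatorname{aut}(\lambda)$ distinct rearrangements. Summing over the partitions of all sizes with $\ell$ parts, and using (2), we get
$$
\begin{aligned}
\sum_{\ell(\lambda)=\ell}\Bigl(\sum_{j=1}^{\ell}g(\lambda_j)\Bigr)\frac{p_\lambda}{z_\lambda}
&=\frac1{\ell!}\sum_{k_1,\dots,k_\ell\ge1}\bigl(g(k_1)+\cdots+g(k_\ell)\bigr)\prod_{j=1}^{\ell}\frac{p_{k_j}}{k_j}\\
&=-G\,\frac{(-L)^{\ell-1}}{(\ell-1)!}.
\end{aligned}
$$
Multiply by $\binom{\ell-1}{m}$ and sum over $\ell\ge1$. The right side becomes
$$
-G\,\frac{(-L)^m}{m!}\,e^{-L}=(-1)^{m+1}(1-U)\,G\,\frac{L^m}{m!}.
$$
Now take the component of degree $n$ and multiply by $(-1)^{a+b}$. Since $a+b+m+1=n$, this gives
$$
\sum_{\mu\vdash n}\xi(\mu,a,b)h_\mu=(-1)^n\Bigl((1-U)\,G\,\frac{L^m}{m!}\Bigr)_n .
$$
The result follows from $u_\mu=(-1)^{\ell(\mu)}h_\mu$ and $(-1)^{n-\ell(\mu)}=(-1)^{\epsilon(\mu)}$. ∎

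The series $G$ and $L$ have nonnegative coefficients in the $u_k$. The only negative terms in Proposition 2.1 therefore come from the factor $1-U$. The next section cancels them within the product $(1-U)G$.

## 3. Marked cycles

Fix $\mu\vdash n$ with $r$ parts. For a series $F$ in $u_1,u_2,\dots$ and a set $S\subseteq[r]$, define
$$
F\langle S\rangle=\Bigl(\prod_{j\in S}\frac{\partial}{\partial u_{\mu_j}}\Bigr)F\,\Big|_{u_1=u_2=\cdots=0}.
$$
Then
$$
F\langle[r]\rangle=\operatorname{aut}(\mu)\,[u_\mu]F,
\tag{3}
$$
and the Leibniz rule gives
$$
(FH)\langle S\rangle=\sum_{R\subseteq S}F\langle R\rangle\,H\langle S\setminus R\rangle .
\tag{4}
$$

We have $U\langle S\rangle=1$ if $|S|=1$, and $U\langle S\rangle=0$ otherwise. By (4), $U^j\langle S\rangle$ is $j!$ if $|S|=j$, and is zero otherwise. Also, $F\langle S\rangle$ depends only on the component of $F$ of degree $|I_S|$. It follows that, for nonempty $S$,
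$$
L\langle S\rangle=(|S|-1)!,\qquad G\langle S\rangle=(|S|-1)!\;g(|I_S|).
\tag{5}
$$
Both quantities vanish for $S=\emptyset$.

For nonempty $S\subseteq[r]$, let $M(S)$ be the number of pairs $(\gamma,A)$ in which $\gamma$ is a cyclic permutation of $S$ and $A$ is an $a$-marking of $\gamma$. Put $M(\emptyset)=0$.

**Lemma 3.1.** *For every $S\subseteq[r]$,*
$$
\bigl((1-U)G\bigr)\langle S\rangle=M(S).
$$

*Proof.* Put $t=|S|$ and $d=|I_S|$. Both sides are $0$ if $t=0$, and both are $g(d)$ if $t=1$. Suppose that $t\ge2$. By (4) and (5),
$$
\bigl((1-U)G\bigr)\langle S\rangle=(t-2)!\Bigl((t-1)g(d)-\sum_{j\in S}g(d-\mu_j)\Bigr).
\tag{6}
$$

Let $s=\max S$. For each $i\in S\setminus\{s\}$ there are $(t-2)!$ cyclic permutations $\gamma$ of $S$ with $\gamma(s)=i$, and they all have the same markings. It is therefore enough to count the pairs $(i,A)$, with $i\in S\setminus\{s\}$ and $A$ an $a$-subset of $I_S\setminus\{\max I_S\}$, that satisfy conditions 1 and 2.

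There are $g(d)$ choices of $A$ in all. Since $\max I_S\notin I_i$, exactly $g(d-\mu_i)$ of them are disjoint from $I_i$. Hence the number of pairs satisfying condition 1 is
$$
(t-1)g(d)-\sum_{i\in S\setminus\{s\}}g(d-\mu_i).
\tag{7}
$$

Put $w=\max I_{S\setminus\{s\}}$. A pair fails condition 2 exactly when $\max A\in I_i$ and $\max A\ne w$. Such a pair automatically satisfies condition 1, and it has
$$
A\subseteq I_{S\setminus\{s\}}\setminus\{w\}.
$$
Conversely, let $A$ be any $a$-subset of this last set. It is nonempty because $a\ge1$. It therefore occurs in exactly one failing pair, namely the one in which $I_i$ is the interval containing $\max A$.

So exactly $g(d-\mu_s)$ of the pairs counted in (7) fail condition 2. Subtracting them and multiplying by $(t-2)!$ gives the right side of (6). ∎

**Lemma 3.2.** *We have $M(S)>0$ if and only if $|I_S|>a$.*

*Proof.* Keep the notation $t$ and $d$. A marking is an $a$-subset of a set of size $d-1$, so the condition $d>a$ is necessary. It is clearly sufficient when $t=1$.

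Suppose that $t\ge2$ and $d>a$. The ratio $g(k)/k$ is zero for $1\le k\le a$ and positive for $k>a$. For $k>a$,
$$
\frac{g(k+1)/(k+1)}{g(k)/k}=\frac{k^2}{(k+1)(k-a)}>1 .
$$
Thus $g(k)<k\,g(d)/d$ whenever $1\le k<d$. Consequently
$$
\sum_{j\in S}g(d-\mu_j)<\frac{g(d)}{d}\sum_{j\in S}(d-\mu_j)=(t-1)g(d).
$$
By (6) and Lemma 3.1, $M(S)>0$. ∎

## 4. Decomposition of marked permutations and the proofs of the main results

A marked permutation splits into its marked cycle, on some set $S$, and an ordinary permutation of $[r]\setminus S$. Let $c(j,m)$ be the number of permutations of a $j$-element set with $m$ cycles, where $c(0,0)=1$. For $m\ge0$, this decomposition gives
$$
N(\mu,a,m+1)=\sum_{S\subseteq[r]}M(S)\,c(r-|S|,m).
\tag{8}
$$

**Lemma 4.1.** *For $R\subseteq[r]$ and $m\ge0$,*
$$
\frac{L^m}{m!}\langle R\rangle=c(|R|,m).
$$

*Proof.* By (5), $L\langle S\rangle$ is the number of cyclic permutations of $S$. By (4), $L^m\langle R\rangle$ then counts the ordered partitions of $R$ into $m$ nonempty blocks, with a cyclic permutation on each block. Every permutation of $R$ with $m$ cycles arises in this way exactly $m!$ times. ∎

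*Proof of Theorem 1.4.* Put $m=n-1-a-b$. If $m<0$, then both sides vanish, by Proposition 2.1 and the definition of $N$. If $m\ge0$, then Proposition 2.1, together with (3) and (4), gives
$$
(-1)^{\epsilon(\mu)}\operatorname{aut}(\mu)\,\xi(\mu,a,b)
=\sum_{S\subseteq[r]}\bigl((1-U)G\bigr)\langle S\rangle\cdot\frac{L^m}{m!}\bigl\langle[r]\setminus S\bigr\rangle .
$$
By Lemmas 3.1 and 4.1, this is the right side of (8). Since $m+1=n-a-b$, the theorem follows. ∎

*Proof of Corollary 1.5.* The number $N(\mu,a,n-a-b)$ is a nonnegative integer, and $\operatorname{aut}(\mu)$ divides $z_\mu$. Theorem 1.4 therefore gives both conjectures and the stronger integrality statement.

It remains to decide when $\xi(\mu,a,b)$ is nonzero. We may assume $m\ge0$. By (8) and Lemma 3.2, it is nonzero exactly when some nonempty $S\subseteq[r]$ satisfies
$$
|I_S|>a\qquad\text{and}\qquad c(r-|S|,m)>0 .
$$
The second condition forces $|S|\le r-m$. Hence $m<r$ and, because the parts of $\mu$ are weakly decreasing,
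$$
a<|I_S|\le\mu_1+\cdots+\mu_{r-m}.
$$
Conversely, if $m<r$ and $\mu_1+\cdots+\mu_{r-m}>a$, then $S=[r-m]$ satisfies both conditions, since $c(m,m)=1$. ∎

As an example, take $n=3$, $a=1$ and $b=1$, so that $m=0$. The definition (1) gives
$$
[xy]\,\Psi_3=\tfrac23p_3+\tfrac12p_2p_1=2h_3-h_2h_1+\tfrac16h_1^3 .
$$
For $\mu=(3)$, $(2,1)$ and $(1,1,1)$, there are respectively $2$, $1$ and $1$ marked permutations with one cycle, in agreement with Theorem 1.4. In the last case the unique one is the cycle $(1\;3\;2)$ with the marking $A=\{2\}$.
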